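\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\tB}{\widetilde{B}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{The nonlinear Gibbs phenomenon in impedance tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the truncated D-bar reconstruction of a planar conductivity next to a jump of any size. After magnification by the cut-off frequency, the reconstructions converge to a profile given by a one-dimensional Marchenko equation, and this profile always overshoots. This proves the nonlinear Gibbs phenomenon observed numerically by Astala, P\"aiv\"arinta, Reyes and Siltanen. On the edge of a disc the limit is a Hashin--Shtrikman mean of the two conductivities. We also show that the limit at an edge can be changed by altering the conductivity far away.
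\end{abstract}

\maketitle

\section{Introduction}

Our setting is the equation $\nabla\cdot\sigma\nabla u=0$ in the plane, where the conductivity $\sigma$ lies between two positive constants and equals one outside a compact set. Calder\'on's problem asks for $\sigma$, given the Dirichlet-to-Neumann map of a domain containing this set. The D-bar method approaches it by means of a nonlinear Fourier transform.

Let $\mu=(1-\sigma)/(1+\sigma)$. For each $k\in\C$ there is a unique $f_\mu\in W^{1,2}_{\rm loc}(\C)$ with
\begin{equation}\label{belt}
\db f_\mu=\mu\,\overline{\partial f_\mu},\qquad f_\mu(z,k)=e^{ikz}\big(1+O(1/z)\big).
\end{equation}
The scattering transform $\tau$, defined by
$$
\overline{\tau(k)}=\lim_{z\to\infty}\tfrac{1}{2}z\,e^{-ikz}\big(f_\mu-f_{-\mu}\big)(z,k),
$$
is bounded and is determined by the Dirichlet-to-Neumann map \cite{AP}. Only its low frequencies can be computed stably, so one fixes a cut-off $R$ and takes the unique continuous solution of
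\begin{equation}\label{dbar}
\db_k m_R=-i\,\mathbf{1}_{|k|<R}\,\tau(k)\,e_{-k}(z)\,\overline{m_R},\qquad \lim_{k\to\infty}m_R(z,k)=1,
\end{equation}
where $e_{-k}(z)=e^{-2i\Re(kz)}$. The reconstruction is $\sigma_R(z)=m_R(z,0)^2$. We wish to know how $\sigma_R$ behaves, for large $R$, at the places where $\sigma$ jumps.

The method goes back to Nachman \cite{N}, who treated conductivities with two derivatives (see \cite{BU,NRT} for one derivative). It was implemented by Siltanen, Mueller and Isaacson \cite{SMI}, and the truncation was shown to be a regularisation strategy for $C^2$-conductivities by Knudsen, Lassas, Mueller and Siltanen \cite{KLMS2}. The same authors had studied an approximate version for discontinuous conductivities in \cite{KLMS1}. The solutions \eqref{belt} were introduced by Astala and P\"aiv\"arinta \cite{AP} in their proof of uniqueness for measurable conductivities. Using them, Astala, P\"aiv\"arinta, Reyes and Siltanen \cite{APRS} computed $\sigma_R$ for piecewise constant $\sigma$ and large $R$. They found ringing along the edges, which they called the nonlinear Gibbs phenomenon, and pointed out that no theory was available for it. Lytle, Perry and Siltanen \cite{LPS} then proved that Nachman's boundary integral equations yield the same transform for all bounded conductivities, leaving open the behaviour of $\sigma_R$ as $R\to\infty$. For $\sigma$ with jumps, the individual terms of the Born series of $\tau$ were analysed in \cite{GLSSU}. High frequency asymptotics were obtained in \cite{KSS} when the jump is in the potential of the associated Dirac system, which corresponds to one more derivative of $\sigma$.

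Here we prove that the Gibbs phenomenon occurs at every contrast, and we identify its shape. For linear Fourier integrals, the shape is the classical sine integral, whatever the function does elsewhere (see \cite{W,CV}). We will see that the nonlinear answer is different in both respects.

We suppose from now on that $\Gamma$ is a finite union of disjoint smooth Jordan curves whose curvature does not vanish to infinite order, and that $\sigma$ is smooth up to the boundary in each component of $\C\setminus\Gamma$. The curves may be nested and need not be convex, and any analytic curves will do. We call a point of $\Gamma$ \emph{regular} if its tangent is not parallel to the tangent at a point of zero curvature. All but finitely many points are regular, and every point is regular if the curvature never vanishes.

The map $\sigma\mapsto\sigma_R$ commutes with rigid motions, so we place the regular point of interest at the origin, with vertical tangent. We parametrise $\Gamma$ by arclength, $\zeta=\gamma(t)$, with $\gamma(0)=0$ and $\gamma'(0)=-i$. Let $2s$ be the value of $\log\sigma$ on the left of $\Gamma$ minus its value on the right, and let $\sigma_\pm$ be the limits of $\sigma(z)$ as $z\to0\pm$ along the real axis. We write
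$$
\nu=\frac1\pi\log\cosh s,\qquad \rho=\tanh s(0)=\frac{\sigma_+-\sigma_-}{\sigma_++\sigma_-}.
$$
The rest of the conductivity will enter through the odd holomorphic function
\begin{equation}\label{H}
H(\xi)=\lim_{z\to0+}\frac{i}{\pi}\int_\Gamma \nu\,\arctan(\xi\gamma')\,\frac{d\zeta}{\zeta-z},\qquad |\xi|<1.
\end{equation}
For $x\in\R$, define $r_x$ on the real line by
$$
r_x(\xi)=\rho\,e^{-2ix\xi+2i\Im H(\xi)}\,\mathbf{1}_{(-1,1)}(\xi),
$$
and let $\Pi$ be the orthogonal projection of $L^2(\R)$ onto the Hardy space of the upper half-plane. As $|\rho|<1$, the equation
\begin{equation}\label{march}
N_x=1-\Pi\big[r_x\overline{N_x}\,\big]
\end{equation}
has a unique solution in $1+L^2(\R)$, given by its Neumann series. This is the Marchenko equation of scattering on the line, written on the Fourier side (see \cite{DT}). We will see that $N_x$ is continuous near zero.

\begin{thm}\label{main}
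Suppose that the origin is a regular point, positioned as above. Then, uniformly for $z$ in compact subsets of $\C$,
$$
\lim_{R\to\infty}\sigma_R(z/R)=G(\Re z),\qquad\text{where}\quad G(x)=\sigma_+N_x(0)^2>0.
$$
\end{thm}

Any point outside $\Gamma$ is a regular point of a small additional circle on which $s=0$, so the theorem also gives $\sigma_R\to\sigma$ pointwise on $\C\setminus\Gamma$. In Section~\ref{profile}, we calculate the ringing of the profile on the outer side of the edge.

\begin{thm}\label{ring}
We have $G(x)\to\sigma_\pm$ as $x\to\pm\infty$. If $\Re\gamma''(0)<0$, then
$$
\frac{G(x)}{\sigma_+}=1-\frac2\pi\arcsin\Big(\frac\rho2\Big)\frac{\cos\big(2x-2\Im H(1)\big)}{x}+o\Big(\frac1x\Big),\qquad x\to+\infty.
$$
\end{thm}

The sign of $\Re\gamma''(0)$ can be arranged by a half turn of the plane. Thus we obtain the phenomenon seen in \cite{APRS}.

\begin{cor}\label{gibbs}
At every regular point with $\sigma_+\neq\sigma_-$, there is an $x\in\R$ for which $\lim_{R\to\infty}\sigma_R(x/R)$ lies outside the closed interval with endpoints $\sigma_+$ and $\sigma_-$.
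\end{cor}

One might expect the limit on the edge itself to be the arithmetic or geometric mean of $\sigma_+$ and $\sigma_-$. It is neither, and it is not determined locally.

\begin{thm}\label{disc}
Let $\Gamma$ be a circle on which $\sigma$ has the constant limits $\sigma_+$ from outside and $\sigma_-$ from inside. Then
\begin{equation}\label{HS}
\lim_{R\to\infty}\sigma_R(z)=\sigma_+\,\frac{\sigma_++3\sigma_-}{3\sigma_++\sigma_-},\qquad z\in\Gamma.
\end{equation}
If $\sigma_+\ne\sigma_-$, then $\sigma$ can be modified outside any given bounded set so that the limit on this circle lies outside the closed interval with endpoints $\sigma_\pm$.
\end{thm}

The right-hand side of \eqref{HS} is the effective conductivity of the planar Hashin--Shtrikman assemblage \cite{HS} in which discs of conductivity $\sigma_-$ are coated by an equal area of conductivity $\sigma_+$. For the first example of \cite{APRS}, where $\sigma_+=1$ and $\sigma_-=2$, it equals $7/5$. The failure of localisation comes from the fact that a jump is not a small perturbation at high frequency. Each interface multiplies the solutions \eqref{belt} by a factor which does not tend to one, and this is felt throughout the plane.

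\section{The Astala--P\"aiv\"arinta solutions}\label{sol}

Write $f_e=\frac12(f_\mu+f_{-\mu})$ and $f_o=\frac12(f_\mu-f_{-\mu})$. We use the following facts from \cite[Sections 4 and 5]{AP}. We have $|f_o|<|f_e|$ and $f_{\pm\mu}(z,0)=1$. The maps $k\mapsto e^{-ikz}f_{\pm\mu}-1$ are continuous into $W^{1,p}(\C)$ for some $p>2$. Finally, $f_e+\overline{f_o}$ and $i(f_e-\overline{f_o})$ are $C^1$ in $k$ and solve $\db_ku=-i\tau\overline u$.

With $h=\frac12\log\sigma$, we define
$$
A=e^{-ikz}\big(f_e\cosh h+\overline{f_o}\sinh h\big),\qquad B=e^{-ikz}\big(f_o\cosh h+\overline{f_e}\sinh h\big),
$$
and $C=e_{-k}\overline B$. Then $|B|<|A|$, while $A\to1$ and $zB\to\overline\tau$ as $z\to\infty$. For $a\in\C$, the function $f=af_e+\overline af_o$ solves the Beltrami equation in \eqref{belt}, and
$$
M:=aA+\overline aB=e^{-ikz}\big(f\cosh h+\overline f\sinh h\big).
$$
Since $\mu=-\tanh h$, it follows that
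\begin{align}
\db M&=q\,e_{-k}\overline M&&\text{in }\C\setminus\Gamma,\label{zeq}\\
M_+&=M_-\cosh s+e_{-k}\overline{M_-}\sinh s&&\text{on }\Gamma.\label{jump}
\end{align}
Here $q=\db h$ in $\C\setminus\Gamma$, and the signs $+$ and $-$ denote limits from the left and right of $\Gamma$.

In the other variable, $e^{ikz}(A\pm C)=e^{\pm h}(f_e\pm\overline{f_o})$, so that
\begin{equation}\label{keq}
\db_kA=-i\tau e_{-k}\overline C,\qquad \db_kC=-i\tau e_{-k}\overline A,
\end{equation}
with $A=\cosh h$ and $C=\sinh h$ at $k=0$. We define $\log A$ by continuation in $k$ from its real value at $k=0$. By \eqref{jump}, $\Re(A_+/A_-)>0$ for every $k$. Thus, as a function of $z$, this is the branch which vanishes at infinity, is continuous off $\Gamma$, and whose imaginary part jumps by less than $\pi/2$ across $\Gamma$.

In both variables we will express a solution in terms of a pair of exact or approximate solutions, as in Bers' theory of generating pairs \cite{B}. The resulting equations are controlled by the following standard estimates (see \cite{AIM}).

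\begin{lem}\label{beltrami}
Let $0\le c_*<1$. There is a $p_0\in(2,4)$ with the following property. Suppose that $g\in W^{1,2}_{\rm loc}(\C)$ is continuous, is holomorphic near infinity with $g(\infty)=0$, and satisfies $|\db g|\le c_*|\partial g|+E$. Then
\begin{equation}\label{glob}
\|\nabla g\|_p\ls\|E\|_p\quad(p_0'\le p\le p_0),\qquad \|g\|_\infty\ls\|E\|_{L^{2,1}},
\end{equation}
and, for $2<p\le p_0$ and every disc $B(z,d)$,
\begin{equation}\label{loc}
|g(z)|\ls d^{1-2/p}\|E\|_{L^p(B(z,d))}+d^{-1}\|\db g\|_1.
\end{equation}
\end{lem}

\begin{proof}
Let $S$ be the Beurling transform and choose $p_0$ so that $c_*\|S\|_{p_0}<1$. We have $\db g=\mu_*S\db g+E_*$ with $|\mu_*|\le c_*$ and $|E_*|\le E$. The operator $I-\mu_*S$ is invertible on $L^p$ by Neumann series, and on the Lorentz space $L^{2,1}$ by interpolation. As $g=\frac1{\pi z}*\db g$ and $1/z\in L^{2,\infty}$, this gives \eqref{glob}.

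For \eqref{loc}, we rescale so that $d=1$. Then $\|g\|_{L^{p'}(B(z,1))}\ls\|\db g\|_1$. If $\chi$ is a smooth cut-off, $\chi g$ satisfies the hypothesis with $\chi E+|g||\nabla\chi|$ in place of $E$. We apply \eqref{glob} with exponent $p'$ and Sobolev's inequality to bound $g$ in $L^p$ of a smaller disc. A second application, with exponent $p$, bounds $g$ in $W^{1,p}$ near $z$.
\end{proof}

\section{High frequency asymptotics}\label{high}

Let $\lambda=2|k|$, $\theta=k/|k|$ and $\phi(t)=\Re(\theta\gamma(t))$, so that $e_{-k}=e^{-i\lambda\phi}$ on $\Gamma$. Denote the curvature by $\kappa$ and its finite set of zeros by $Z$. We measure the degeneracy of the direction $\theta$ by
$$
\beta=|\phi'(0)|=|\Im\theta|,\qquad \eta=\min_Z|\phi'|,\qquad \ell=(\lambda\eta)^{-1/2},
$$
where $\eta=1$ if $Z$ is empty. The limits of $\log A$ and $C/A$ will be
$$
F_\pm(\theta)=\lim_{z\to0\pm}\frac i2\int_\Gamma\nu\,\sgn(\phi')\,\frac{d\zeta}{\zeta-z},\qquad
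b_\pm(x,k)=\pm\rho\,e^{-2ikx}\,\mathbf{1}_{\pm\Im k<0}.
$$
The density in this integral is bounded, and it is smooth within a distance $c\beta$ of the origin. Thus the integral is $O(\log(2/\beta))$, uniformly for small real $z\neq 0$. By Plemelj's formula,
\begin{equation}\label{plem}
F_--F_+=\sgn(\Im\theta)\log\cosh s(0).
\end{equation}

\begin{thm}\label{asym}
We have $\sup_{z,k}|C/A|<1$. Given $\eps,K>0$, the following hold for large $\lambda$, uniformly in $\theta$. First, $|\tau(k)|\ls\ell\log\lambda$. Second, if $|kz|\le K$ and $z$ lies on the side $\pm$ of $\Gamma$, then
\begin{equation}\label{point}
\big|\log A-F_\pm(\theta)\big|+\Big|\frac CA-b_\pm(\Re z,k)\Big|\ls\min\Big\{\frac{\lambda^\eps\ell}{\beta},\ \log\frac\lambda\beta\Big\}.
\end{equation}
\end{thm}

We prove this by comparison with an explicit approximate solution. Its scalar factor is the analogue of the one in the method of Deift and Zhou \cite{DZ}, and we extend the oscillation off the curve nonanalytically, in the manner of McLaughlin and Miller \cite{MM}. We begin with the relevant length scales.

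Let $\{t_j\}$ consist of $Z$ together with the zeros of $\phi'$. We have $\phi'=\cos\Theta$ with $\Theta'=\kappa$, so the number of these points is bounded independently of $\theta$. Define $w_j\ge1/\lambda$ and $I_j=[t_j-w_j,t_j+w_j]$ by
$$
\lambda w_j\sup_{I_j}|\phi'|=1.
$$
As $\Gamma$ contains no segment, $w_j\to0$ uniformly when $\lambda\to\infty$. Measuring distances along the component which contains $t$, we set
$$
D(t)=\min_j\big(|t-t_j|+w_j\big),\qquad w(t)=\min\Big\{D(t),\frac1{\lambda|\phi'(t)|}\Big\}.
$$

\begin{lem}\label{scales}
If $t_j$ is the nearest of the points to $t$, then
$$
D(t)\approx|t-t_j|+w_j,\qquad w(t)\ls w_j\ls\ell,\qquad \lambda\big(\eta+|\kappa(t)|\big)w(t)D(t)\ls1.
$$
\end{lem}

\begin{proof}
The definition gives $w_j\le w_i+|t_i-t_j|$, from which the first claim follows. Let $d(t)=|t-t_j|$. The zeros of $\kappa$ have finite order, so $|\kappa(t')|\ls|\kappa(t)|$ when $|t'-t|\ls\dist(t,Z)$, and $|\kappa(t')|\approx|\kappa(t)|$ when $|t'-t|\le d(t)/2$. Integrating $|\phi''|\le|\kappa|$ from $t$ to the nearest zero of $\kappa$, we find
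\begin{equation}\label{eta}
\eta\ls|\phi'(t)|+|\kappa(t)|;
\end{equation}
this is trivial if the component has no such zero. Within a distance $d(t)$ of $t$, the angle $\Theta$ is monotone and avoids the zeros of the cosine, and it moves by $\gs|\kappa(t)|d(t)$ on each side. Thus $|\kappa(t)|d(t)\ls|\phi'(t)|$, and with \eqref{eta} we get
\begin{equation}\label{lower}
\big(\eta+|\kappa(t)|\big)d(t)\ls|\phi'(t)|.
\end{equation}

If $d(t)\ge w_j$, then $D(t)\le2d(t)$, so \eqref{lower} gives the last claim. It also gives $\sup_{I_j}|\phi'|\ls|\phi'(t)|$, so that $w(t)\ls w_j$. If $d(t)<w_j$, then $w(t)\le D(t)\le2w_j$. In this case we choose $t'\in I_j$ with $d(t')\gs w_j$. Then $|\kappa(t)|\ls|\kappa(t')|$, and \eqref{lower} at $t'$ yields $(\eta+|\kappa(t)|)w_j\ls(\lambda w_j)^{-1}$. This gives the last claim and, taking $t=t_j$, the bound $w_j\ls\ell$.
\end{proof}

Fix $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi=1$ near zero. We share the jump between the two sides of $\Gamma$ by setting
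$$
\omega=-\sgn(\phi')\prod_j\Big(1-\chi\Big(\frac{t-t_j}{w_j}\Big)\Big),\qquad s_\pm=\frac{\omega\pm1}2\,s,
$$
so that $s_+-s_-=s$. Define
$$
\log\tA(z)=\frac1{2\pi i}\int_\Gamma\frac{J\,d\zeta}{\zeta-z},\qquad J=\log\frac{\cosh s_+}{\cosh s_-}.
$$
In a fixed tubular neighbourhood of $\Gamma$ we write $z=\gamma(t)+in\gamma'(t)$. We put $\tB=\overline{\tA}\,(L+L_0)$, where
\begin{align*}
L&=\tanh s_\pm(t)\;e^{-i\lambda\phi(t)-\lambda|\phi'(t)||n|}\;\chi\Big(\frac n{c_0D(t)}\Big),\qquad\pm n>0,\\
L_0&=i\,\overline k^{\,-1}q\,e_{-k}\min\{1,\lambda\dist(z,\Gamma)\}.
\end{align*}
The constant $c_0$ is small enough that $L$ is supported in the neighbourhood.

\begin{lem}\label{approx}
For large $\lambda$, we have $|\tA|\approx1$ and $|\tB/\tA|\le c_*<1$, and $a\tA+\overline a\tB$ satisfies \eqref{jump} for every $a\in\C$. The error
$$
E=\big|\db\tA-qe_{-k}\overline{\tB}\big|+\big|\db\tB-qe_{-k}\overline{\tA}\big|,
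$$
calculated in $\C\setminus\Gamma$, is supported in a fixed disc and satisfies
\begin{equation}\label{err}
E\ls\frac{e^{-|n|/2w}}{D}+\frac1{1+\lambda\dist(z,\Gamma)},
\end{equation}
where the first term is omitted outside the tubular neighbourhood. Moreover,
\begin{equation}\label{norms}
\|E\|_{L^{2,1}}\ls1,\qquad\|E\|_1+\|\tB\|_2\ls\ell\log\lambda.
\end{equation}
\end{lem}

\begin{proof}
The function $\log|\tA|$ is the double layer potential of the bounded real density $J$, so it is bounded. Also $|\tB/\tA|\le\max|\tanh s|+O(1/\lambda)$. By Plemelj's formula there is a function $v$ on $\Gamma$ with
$$
\tA_\pm=v\cosh s_\pm,\qquad\tB_\pm=e_{-k}\overline v\sinh s_\pm,
$$
and \eqref{jump} follows from the addition formulae.

As $D\le2w_j$ on $I_j$, we have $|J'|+D|J''|\ls1/D$, as well as $\|J'\|_1\ls1$. We integrate by parts in the Cauchy integral for $\partial\log\tA$, and treat separately the arc within a distance $D(t)/2$ of $t$. This gives
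\begin{equation}\label{grad}
|\partial\log\tA|\ls\frac1{D+|n|}
\end{equation}
near $\Gamma$, and so $|\log\tA|\ls\log\lambda$ everywhere.

Now $|L|\ls e^{-|n|/w}$, and in our coordinates
$$
\db=\frac{\gamma'}2\Big(\frac{\partial_t}{1-\kappa n}+i\partial_n\Big).
$$
Applied to the exponent in $L$, the operator in brackets gives
$$
-i\lambda\big(\phi'+|\phi'|\sgn n\big)+O\big(\lambda|\kappa||n|\big).
$$
The first term vanishes when $\sgn n=-\sgn\phi'$. On the other side, $L=0$ unless $t$ lies in some $I_j$, and there $\lambda|\phi'|\le1/w_j\le2/D$. The second term is $O(|n|/wD)$ by Lemma~\ref{scales}. The derivatives of the other two factors of $L$ are $O(1/D)$. With \eqref{grad}, we conclude that $\db(\overline{\tA}L)$ is bounded by the first term of \eqref{err}. Since $\db e_{-k}=-i\overline ke_{-k}$, the second term bounds $\db(\overline{\tA}L_0)-qe_{-k}\overline{\tA}$. Finally, $\db\tA=0$ and $|\tB|\ls|L|+1/\lambda$, so \eqref{err} is proved.

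Where $t_j$ is the nearest point, the first term of \eqref{err} is at most a constant multiple of $e^{-c|n|/w_j}/(|t-t_j|+w_j)$. By scaling, the $L^{2,1}$-norm of this function does not depend on $w_j$, and it is finite as the function is in $L^{3/2}\cap L^\infty$. The remaining bounds follow from
$$
\int_\Gamma\frac wD\,dt\ls\ell\int_\Gamma\frac{dt}D\ls\ell\log\lambda,\qquad\int_\Gamma w\,dt\ls\ell^2\int_\Gamma\frac{dt}D\ls\ell^2\log\lambda,
$$
together with $\ell\ge\lambda^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{asym}]
For bounded $k$, the first claim holds by compactness, so let $\lambda$ be large. Given $|a|=1$, define $W$ by
$$
aA+\overline aB=\tA W+\tB\overline W.
$$
Both pairs satisfy \eqref{jump}, so $W$ is continuous across $\Gamma$ and belongs to $W^{1,2}_{\rm loc}$. It has no zeros, so $W=ae^{g_a}$ with $g_a(\infty)=0$. By \eqref{zeq},
$$
|\tA\,\db W+\tB\,\overline{\partial W}|\le E|W|,\qquad\text{so that}\qquad|\db g_a|\le|\tB/\tA||\partial g_a|+E/|\tA|.
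$$
Lemma~\ref{beltrami} and \eqref{norms}, followed by the Cauchy--Schwarz inequality, give
\begin{equation}\label{g}
\|g_a\|_\infty+\|\nabla g_a\|_2\ls1,\qquad\|\db g_a\|_1\ls\ell\log\lambda.
\end{equation}
In particular $|aA+\overline aB|\approx1$ for all $|a|=1$. Thus $|A|\pm|B|\approx1$, which proves the first claim.

As $W$ is real-linear in $a$, we can write $W=aU+\overline aV$, where $U$ and $V$ are continuous, $|V|<|U|$, and
$$
A=\tA U+\tB\overline V,\qquad B=\tA V+\tB\overline U.
$$
The averages of $g_a$ and $a^2(e^{g_a}-1)$ over $|a|=1$ are $\log U$ and $V$, respectively. Letting $z\to\infty$, we get $|\tau|\ls\sup_a\|\db g_a\|_1$, which proves the bound for $\tau$. Next, with $\Log$ denoting the principal branch,
$$
\log A=\log\tA+\log U+\Log\big(1+\tB\overline V/\tA U\big).
$$
Indeed, the right-hand side is a logarithm of $A$ which vanishes at infinity, and its imaginary part jumps by less than $\pi$ because $J$ is real. It is therefore the branch described in Section~\ref{sol}. We deduce that
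\begin{equation}\label{comp}
|\log A-\log\tA|+\big|C/A-e_{-k}\overline L\big|\ls\sup_a|g_a|+1/\lambda.
\end{equation}
This gives the logarithmic bound in \eqref{point}, which implies the other bound if $\beta\ls\ell$.

Suppose then that $\beta/\ell$ is large. The points $t_j$, and so also the arcs $I_j$, are at a distance $\gs\beta$ from the origin. On $B(z,c\beta)$ we have $D\gs\beta$ and $w\ls\ell^2/\beta$, so the $L^p$-norm of $E$ on this disc is $O(\ell^{2/p}/\beta)$. Taking $p$ close to two in \eqref{loc}, and using \eqref{g}, we obtain $|g_a(z)|\ls\lambda^\eps\ell/\beta$.

It remains to evaluate the approximations in \eqref{comp}. We have $J=-\pi\nu\sgn\phi'$ outside the arcs $I_j$, whose total length is $O(\ell)$. With \eqref{grad}, this gives $\log\tA(z)=F_\pm(\theta)+O(\ell/\beta)$. At the point $z$ we also have $t=O(1/\lambda)$, $n=\Re z+O(\lambda^{-2})$ and $\omega=-\sgn\Im\theta$, so that
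$$
e_{-k}\overline L=\tanh s_\pm\;e^{-i\lambda n\Re(i\theta\gamma')-\lambda|\phi'||n|}=b_\pm(\Re z,k)+O(1/\lambda).
$$
This completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{main}}

It suffices to show that $\sigma_R(z_R)\to G(x)$ along a subsequence of any sequence for which $R\to\infty$, $Rz_R$ is bounded and $R\Re z_R\to x$. We may suppose that all the $z_R$ lie on the same closed side $\pm$ of $\Gamma$, so that $\pm x\ge0$. We rescale the frequency by writing
$$
F_R(\xi)=\log A(z_R,R\xi),\qquad b_R(\xi)=\frac CA(z_R,R\xi),\qquad b(\xi)=b_\pm(x,\xi).
$$
By Theorem~\ref{asym}, $\sup_R\|b_R\|_\infty<1$ and $b_R\to b$ almost everywhere in the unit disc $\D$. On the circle $\T$, where the truncation takes place, we require more.

\begin{lem}\label{trace}
Let $1<p<2$. Then $F_R\to F_\pm$ and $b_R\to b$ in $W^{1-1/p,p}(\T)$.
\end{lem}

\begin{proof}
Let $\delta(\xi)$ be the distance from $\xi\in\T$ to the finite set where $\beta\eta=0$. As the origin is regular, $\beta$ and $\eta$ have no common zero, so $\delta\approx\beta\eta$. Suppose that a function $Q$ on $\T$ satisfies
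\begin{equation}\label{crit}
|Q(\xi)|\le\delta(\xi)^{-5\eps},\qquad|Q(\xi)-Q(\xi')|\le\delta(\xi)^{-5\eps}\Big(\frac{|\xi-\xi'|}{\delta(\xi)}\Big)^{\frac12-2\eps}
\end{equation}
whenever $|\xi-\xi'|\le c\delta(\xi)$. We use the second bound when $|\xi-\xi'|\le c\max\{\delta(\xi),\delta(\xi')\}$, and the first otherwise. If $\eps$ is small in terms of $p$, then
$$
\|Q\|_p^p+\int_\T\int_\T\frac{|Q(\xi)-Q(\xi')|^p}{|\xi-\xi'|^p}\ls\int_\T\delta^{1-p-5p\eps}<\infty.
$$
Thus \eqref{crit} bounds the norm of $Q$ in $W^{1-1/p,p}$.

As $\theta$ turns, the zeros of $\phi'$ move with speed $1/|\kappa|\ls1/\eta$, by \eqref{eta}, and they stay at a distance $\gs\beta$ from the origin. Hence $|F_\pm'|\ls1/\delta$, and $F_\pm$ satisfies \eqref{crit} up to a constant. The criterion also shows that $b$ belongs to the space, and that $b_\pm(R\Re z_R,\cdot)\to b$ there.

Now let $Q(\xi)$ be either $F_R(\xi)-F_\pm(\xi/|\xi|)$ or $b_R(\xi)-b_\pm(R\Re z_R,\xi)$. By \eqref{keq}, both $|\db F_R|$ and $|\db b_R|$ are at most $R|\tau(R\xi)|$. So, on the disc of radius $4c\delta$ about a point of $\T$, Theorem~\ref{asym} gives
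$$
|Q|\ls X:=\min\{R^\eps\ell/\beta,\ \log(R/\delta)\},\qquad|\db Q|\ls Y:=R\ell\log R+1/\delta.
$$
The Cauchy--Pompeiu formula on discs of radius $d\le c\delta$ bounds the $C^{1/2}$-seminorm of $Q$, on the concentric disc of radius $c\delta$, by a constant multiple of $Xd^{-1/2}+Yd^{1/2}$. We take $d=\min\{c\delta,X/Y\}$. Since $R\ell^2/\beta\approx1/\delta$, we find that
$$
|Q(\xi)-Q(\xi')|\ls\Big(\frac{X^2}\delta+XY\Big)^{1/2}|\xi-\xi'|^{1/2}\ls\Big(\frac R\delta\Big)^\eps\Big(\frac{|\xi-\xi'|}\delta\Big)^{1/2}.
$$
We also have $|Q|\ls(R/\delta)^\eps$ and $|Q|\ls R^{\eps-1/2}/\delta$. Taking geometric means, with weight $4\eps$ on the last bound, we see that $R^\eps Q$ satisfies \eqref{crit} up to a constant, and so $Q\to0$.
\end{proof}

We now turn \eqref{dbar} into a Beltrami equation in the frequency variable, as was done for the transport matrix in \cite{AP}. We keep $F_R$ and $b_R$ in $\overline\D$. Outside, we replace them by the bounded harmonic extensions of their boundary values, multiplied by a fixed cut-off with values in $[0,1]$ which equals one near $\T$ and vanishes for $|\xi|\ge2$. This does not increase $\|b_R\|_\infty$. By Lemma~\ref{trace}, the extensions are bounded in $W^{1,p}(\C\setminus\overline\D)$, where we fix $p<2$ in the range of Lemma~\ref{beltrami}. Define $W_R$ by
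\begin{equation}\label{WR}
m_R(z_R,R\xi)=e^{F_R}\big(W_R+b_R\overline{W_R}\big).
\end{equation}
By Vekua's similarity principle \cite{V}, $m_R$ has no zeros. Thus $W_R=e^{g_R}$, with $g_R\in W^{1,2}_{\rm loc}$ continuous and $g_R(\infty)=0$. In $\D$, the right-hand side of \eqref{WR} is $AW_R+C\overline{W_R}$, so \eqref{dbar} and \eqref{keq} give
\begin{equation}\label{inside}
\db W_R+b_R\overline{\partial W_R}=0.
\end{equation}
Outside $\D$, the left-hand side of \eqref{WR} is holomorphic. Altogether,
$$
|\db g_R|\le|b_R||\partial g_R|+\big(2|\db F_R|+|\db b_R|\big)\mathbf{1}_{|\xi|>1}.
$$

By Lemma~\ref{beltrami} and Sobolev's inequality, $g_R$ is bounded in $W^{1,p}_{\rm loc}(\C)$. By the cut-off argument in the proof of that lemma, it is also bounded in $W^{1,p'}_{\rm loc}(\D)$. We pass to a subsequence for which $g_R\to g$ weakly in both spaces, locally uniformly in $\D$, and almost everywhere on $\T$ in the sense of traces. Then $W=e^g$ solves \eqref{inside} with $b$ in place of $b_R$. As $b$ is holomorphic in each of the upper and lower half-discs, so is $W+b\overline W$, and hence so is
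$$
\Psi=(F_\pm-F_+)+g+\Log\big(1+b\,e^{\overline g-g}\big).
$$
Here $F_\pm-F_+$ is constant on each half-disc, by \eqref{plem}. The functions
$$
\log m_R=F_R+g_R+\Log\big(1+b_Re^{\overline{g_R}-g_R}\big)
$$
are holomorphic outside $\D$, vanish at infinity, and have gradients bounded in $L^p$ there. A further subsequence converges to a function $\Lambda$ with the same properties, and $\Lambda=F_++\Psi$ on $\T$.

For $|u|=1$ we have the Fourier expansion $\sgn\Re u=\frac2\pi(\arctan u+\arctan u^{-1})$. Inserting this in the definition of $F_+$, and using dominated convergence as $z\to0+$, we see that
\begin{equation}\label{split}
F_+=H+H_\infty\quad\text{on }\T,
\end{equation}
where $H$ is given by \eqref{H}, and $H_\infty$ is holomorphic outside $\D$ and vanishes at infinity. As $F_+\in W^{1-1/p,p}(\T)$, both have derivatives in $L^p$. Define $N$ by
$$
\log N=\Psi+H\quad\text{in }\D,\qquad\log N=\Lambda-H_\infty\quad\text{outside }\D.
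$$
The traces on $\T$ agree. So $\log N$ is holomorphic off $[-1,1]$, vanishes at infinity, and belongs to $W^{1,p}$ on bounded parts of each half-plane.

Let $N^\uparrow$ and $N^\downarrow$ be the boundary values on $(-1,1)$ from above and below. On the side $+$ they are
$$
N^\uparrow=e^HW,\qquad N^\downarrow=e^H\big(W+\rho e^{-2ix\xi}\overline W\big),
$$
and on the side $-$ they are
$$
N^\uparrow=\frac{e^H}{\sqrt{1-\rho^2}}\big(W-\rho e^{-2ix\xi}\overline W\big),\qquad N^\downarrow=\sqrt{1-\rho^2}\,e^HW.
$$
In both cases,
\begin{equation}\label{RH}
N^\downarrow=N^\uparrow+r_x\overline{N^\uparrow},
\end{equation}
and $j=\log N^\uparrow-\log N^\downarrow$ is bounded, with $|\Im j|\le\arcsin|\rho|$.

This bound controls $N$ at the endpoints. By Liouville's theorem, $\log N$ is the Cauchy integral of $j$. We factorise $N=N_{\rm re}N_{\rm im}$ according to the real and imaginary parts of $j$. Up to sign, $\log|N_{\rm re}|$ and $\arg N_{\rm im}$ are half the Poisson integrals of $\Re j$ and $\Im j$. Thus $N_{\rm re}$ is bounded and $|\arg N_{\rm im}^2|\le\arcsin|\rho|<\pi/2$, so that $|N|^2\ls\Re N_{\rm im}^2$. The right-hand side is a positive harmonic function in each half-plane, so its integrals over the segments $[-2,2]+iy$ are bounded for $0<|y|\le1$. Since $N=1+O(1/\xi)$ at infinity, $N-1$ lies in the Hardy space $H^2$ of both half-planes. Applying $\Pi$ to \eqref{RH}, we conclude that $N^\uparrow=N_x$.

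As $H$ is odd, $\overline{N_x(-\xi)}$ also solves \eqref{march}, and so $N_x(0)$ is real. As $H(0)=0$, the formulae for $N^\uparrow$ show that $W(0)$ is real and that $\sqrt{\sigma_\pm}\,W(0)=\sqrt{\sigma_+}\,N_x(0)$. In particular $N_x(0)\ne0$. Finally, by \eqref{WR},
$$
m_R(z_R,0)=W_R(0)\cosh h(z_R)+\overline{W_R(0)}\sinh h(z_R)\to\sqrt{\sigma_+}\,N_x(0),
$$
which completes the proof.\hfill$\Box$

\section{The profile}\label{profile}

We regard $N_x$ as a holomorphic function in the upper half-plane, and extend $r_x$ to $\D$ by $r_x(\zeta)=\rho\exp\big(-2ix\zeta+H(\zeta)-\overline{H(\overline\zeta)}\big)$. Then \eqref{march} becomes
\begin{equation}\label{contour}
N_x(\xi)=1-\frac1{2\pi i}\int_{\mathcal C}\frac{r_x(\zeta)\overline{N_x(\overline\zeta)}}{\zeta-\xi}\,d\zeta,
\end{equation}
where $\mathcal C$ is the segment $[-1,1]$ with its middle half replaced by a semicircle in the lower half-plane. This formula remains valid at $\xi=0$. We will use that $H^2$ restricts boundedly to $L^2(\overline{\mathcal C})$, where $\overline{\mathcal C}$ is the reflected contour, by Carleson's embedding theorem.

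\begin{proof}[Proof of Theorem~\ref{ring}]
As $x\to+\infty$, we have $\|N_x-1\|_2\ls\|\Pi r_x\|_2\to0$. Moreover $r_x$ stays bounded on $\mathcal C$, and $\int_{\mathcal C}r_x\,d\zeta/\zeta\to0$ by dominated convergence and the Riemann--Lebesgue lemma. Thus $N_x(0)\to1$, that is, $G(x)\to\sigma_+$. The limit at $-\infty$ follows by applying this and Theorem~\ref{main} to $\sigma(-z)$.

Now let $\Re\gamma''(0)<0$. We first check that $H$ is continuous up to the boundary near $\pm1$. For $\theta=e^{i\vartheta}$ near $1$, all the zeros of $\phi'$ are smooth functions of $\vartheta$. One of them, $t_\vartheta$, passes through the origin. It does so with positive speed, and $\sgn\phi'=\sgn(t_\vartheta-t)$ nearby. Therefore, modulo smooth functions of $\vartheta$,
$$
F_+(\theta)\equiv i\nu(0)\int^{t_\vartheta}\frac{dt}{t-i0}\equiv i\nu(0)\log(\vartheta-i0)\equiv i\nu(0)\Log\frac{\theta-1}{\theta+1}.
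$$
The first and last expressions are odd, so their difference is also smooth near $-1$. The last has only negative Fourier coefficients. So by \eqref{split}, $H$ is the Cauchy integral of an integrable function which is smooth near $\pm1$, as required.

We can therefore replace $\mathcal C$ by the lower half of an ellipse with major axis $[-1,1]$, which meets $\T$ only at $\pm1$. There $|r_x(\zeta)|\ls e^{-2x|\Im\zeta|}$, so $\|r_x\|_{L^2(\mathcal C)}\ls x^{-1/2}$. Write the Neumann series as $N_x=\sum_{j\ge0}N^{(j)}$, with $N^{(0)}=1$. By duality $\|N^{(1)}\|_2\ls x^{-1/2}$, so that $\|N^{(j)}\|_2\ls|\rho|^{j-1}x^{-1/2}$. The Cauchy--Schwarz inequality on $\mathcal C$ then gives $x|N^{(j+1)}(0)|\ls|\rho|^{j-1}$ for $j\ge1$. Thus we may find the asymptotics term by term.

Iterating \eqref{contour}, we write $N^{(j)}(0)$ as a $j$-fold integral over $\mathcal C$. In each variable, let $y/2x$ be the arclength to the nearer endpoint, so that $\zeta=\pm1-iy/2x+O(y^2/x^2)$. After multiplication by $x$, the integrand is dominated by a constant multiple of a dilate of the integrand of
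$$
c_j=\int_{(0,\infty)^j}\frac{e^{-(y_1+\dots+y_j)}}{(y_1+y_2)\cdots(y_{j-1}+y_j)}\,dy,
$$
which we evaluate below. The part in which the variables are not all near the same endpoint tends to zero. The endpoint $1$ contributes
$$
-\frac{c_j}{2}\Big(\frac\rho{2\pi}\Big)^j\times\begin{cases}e^{-2ix+2i\Im H(1)},&j\text{ odd},\\ i,&j\text{ even},\end{cases}
$$
up to $o(1)$. As $r_x(-\overline\zeta)=\overline{r_x(\zeta)}$, the endpoint $-1$ contributes the complex conjugate. Hence
\begin{equation}\label{series}
x\big(N_x(0)-1\big)=-\cos\big(2x-2\Im H(1)\big)\sum_{j\text{ odd}}c_j\Big(\frac\rho{2\pi}\Big)^j+o(1).
\end{equation}

Integrals such as $c_j$ are familiar from \cite{MTW}. We multiply the numerator and denominator by $y_j+y_1$, and use cyclic symmetry to replace this factor in the numerator by $\frac2j\sum_iy_i$. Then we substitute $y_i=e^{u_i}$ and integrate out the common translation. What remains is $2/j$ times the $j$-fold convolution of $1/(2\cosh\frac u2)$, evaluated at zero. By Fourier inversion,
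$$
c_j=\frac1{\pi j}\int_\R\Big(\frac\pi{\cosh\pi v}\Big)^jdv.
$$
The sum in \eqref{series} is therefore
$$
\frac1\pi\int_\R\artanh\Big(\frac\rho{2\cosh\pi v}\Big)dv=\frac1\pi\arcsin\frac\rho2,
$$
as one checks by differentiating in $\rho$. Squaring $N_x(0)$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{disc}]
We take the circle to be $|\zeta+d|=d$. Then $\gamma'=-i(\zeta+d)/d$ extends holomorphically to its interior, so $H=0$ by Cauchy's theorem, and $r_0=\rho$ on $(-1,1)$. Let $\pi\alpha=\arcsin(\rho/2)$ and $\varphi=\frac\pi4-\frac{\pi\alpha}2$, and consider
$$
N(\xi)=\frac1{2\cos\varphi}\Big(e^{i\varphi}\Big(\frac{\xi-1}{\xi+1}\Big)^\alpha+e^{-i\varphi}\Big(\frac{\xi-1}{\xi+1}\Big)^{-\alpha}\Big).
$$
On $(-1,1)$, the boundary values of $\frac{\xi-1}{\xi+1}$ from above and below have arguments $\pi$ and $-\pi$. Since $-2i\sin(\pi\alpha)e^{i\varphi}=\rho e^{-i\varphi-i\pi\alpha}$, each of the two terms satisfies \eqref{RH}. As $|\alpha|<1/6$, the function $N-1$ lies in both Hardy spaces, so $N^\uparrow=N_0$. Thus
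$$
N_0(0)^2=\frac{\cos^2(\varphi+\pi\alpha)}{\cos^2\varphi}=\frac{1-\sin\pi\alpha}{1+\sin\pi\alpha}=\frac{2-\rho}{2+\rho},
$$
which is \eqref{HS}.

If $\rho\ne0$, Theorem~\ref{ring} provides an $x_0>0$ for which $G(x_0)$ lies outside the interval. We modify $\sigma$ so that it jumps by a constant across a large circle $|\zeta+d|=d_1$, and then returns smoothly to one. We choose the size of this jump so that the corresponding value of $\nu$ is $\nu_1=x_0d_1/2d$. By the residue theorem, we now have
$$
H(\xi)=-2i\nu_1\artanh(\xi d/d_1),
$$
which is the same for every point of the small circle. As $d_1\to\infty$, this converges uniformly on $\overline\D$ to $-ix_0\xi$, and so the new $r_0$ converges uniformly to the old $r_{x_0}$. By \eqref{march} and \eqref{contour}, the new value of $G(0)$ tends to the old value of $G(x_0)$. Any sufficiently large $d_1$ will therefore do.
\end{proof}

\begin{rem}
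For a single circle, the first term of the Neumann series gives
$$
\frac{G(x)}{\sigma_+}=1-\rho+\frac{2\rho}\pi\int_0^{2x}\frac{\sin u}u\,du+O(\rho^2)
$$
for fixed $x$, so the classical Gibbs profile is recovered at small contrast. Our argument does not cover corners, straight edges, or the finitely many points of $\Gamma$ which are not regular.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AIM} K. Astala, T. Iwaniec and G. Martin, \emph{Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton University Press, 2009.

\bibitem{AP} K. Astala and L. P\"aiv\"arinta, Calder\'on's inverse conductivity problem in the plane, \emph{Ann. of Math.} \textbf{163} (2006), 265--299.

\bibitem{APRS} K. Astala, L. P\"aiv\"arinta, J. M. Reyes and S. Siltanen, Nonlinear Fourier analysis for discontinuous conductivities: computational results, \emph{J. Comput. Phys.} \textbf{276} (2014), 74--91.

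\bibitem{B} L. Bers, An outline of the theory of pseudoanalytic functions, \emph{Bull. Amer. Math. Soc.} \textbf{62} (1956), 291--331.

\bibitem{BU} R. M. Brown and G. Uhlmann, Uniqueness in the inverse conductivity problem for nonsmooth conductivities in two dimensions, \emph{Comm. Partial Differential Equations} \textbf{22} (1997), 1009--1027.

\bibitem{CV} L. Colzani and M. Vignati, The Gibbs phenomenon for multiple Fourier integrals, \emph{J. Approx. Theory} \textbf{80} (1995), 119--131.

\bibitem{DT} P. Deift and E. Trubowitz, Inverse scattering on the line, \emph{Comm. Pure Appl. Math.} \textbf{32} (1979), 121--251.

\bibitem{DZ} P. Deift and X. Zhou, A steepest descent method for oscillatory Riemann--Hilbert problems. Asymptotics for the MKdV equation, \emph{Ann. of Math.} \textbf{137} (1993), 295--368.

\bibitem{GLSSU} A. Greenleaf, M. Lassas, M. Santacesaria, S. Siltanen and G. Uhlmann, Propagation and recovery of singularities in the inverse conductivity problem, \emph{Anal. PDE} \textbf{11} (2018), 1901--1943.

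\bibitem{HS} Z. Hashin and S. Shtrikman, A variational approach to the theory of the effective magnetic permeability of multiphase materials, \emph{J. Appl. Phys.} \textbf{33} (1962), 3125--3131.

\bibitem{KSS} C. Klein, J. Sj\"ostrand and N. Stoilov, Large $|k|$ behavior of complex geometric optics solutions to d-bar problems, arXiv:2009.06909.

\bibitem{KLMS1} K. Knudsen, M. Lassas, J. L. Mueller and S. Siltanen, D-bar method for electrical impedance tomography with discontinuous conductivities, \emph{SIAM J. Appl. Math.} \textbf{67} (2007), 893--913.

\bibitem{KLMS2} K. Knudsen, M. Lassas, J. L. Mueller and S. Siltanen, Regularized D-bar method for the inverse conductivity problem, \emph{Inverse Probl. Imaging} \textbf{3} (2009), 599--624.

\bibitem{LPS} G. Lytle, P. Perry and S. Siltanen, Nachman's reconstruction method for the Calder\'on problem with discontinuous conductivities, arXiv:1809.09272.

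\bibitem{MTW} B. M. McCoy, C. A. Tracy and T. T. Wu, Painlev\'e functions of the third kind, \emph{J. Math. Phys.} \textbf{18} (1977), 1058--1092.

\bibitem{MM} K. T.-R. McLaughlin and P. D. Miller, The $\overline\partial$ steepest descent method and the asymptotic behavior of polynomials orthogonal on the unit circle with fixed and exponentially varying nonanalytic weights, \emph{Int. Math. Res. Pap.} (2006), 48673.

\bibitem{N} A. I. Nachman, Global uniqueness for a two-dimensional inverse boundary value problem, \emph{Ann. of Math.} \textbf{143} (1996), 71--96.

\bibitem{NRT} A. I. Nachman, I. Regev and D. Tataru, A nonlinear Plancherel theorem with applications to global well-posedness for the defocusing Davey--Stewartson equation and to the inverse boundary value problem of Calder\'on, \emph{Invent. Math.} \textbf{220} (2020), 395--451.

\bibitem{SMI} S. Siltanen, J. Mueller and D. Isaacson, An implementation of the reconstruction algorithm of A. Nachman for the 2D inverse conductivity problem, \emph{Inverse Problems} \textbf{16} (2000), 681--699.

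\bibitem{V} I. N. Vekua, \emph{Generalized analytic functions}, Pergamon Press, 1962.

\bibitem{W} H. Weyl, Die Gibbs'sche Erscheinung in der Theorie der Kugelfunktionen, \emph{Rend. Circ. Mat. Palermo} \textbf{29} (1910), 308--323.

\end{thebibliography}

\end{document}
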